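\documentclass{article}
\usepackage{amsmath,amssymb,a4}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\par\medskip\noindent\refstepcounter{subsection}{\large\bf\thesubsection}\quad}
\newcommand{\stmt}[1]{\par\medskip\noindent{\large\bf #1:}\ }
\newcommand{\pf}[1][]{\par\medskip\noindent\underline{Proof#1:}\quad}
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE The birational type of algebraic surfaces\\[2mm] of constant curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Algebraic minimal surfaces exist in abundance. For constant Gaussian
curvature $K\neq0$, on the other hand, the only known real algebraic
surface is the sphere. For constant mean curvature $H\neq0$ one knows in
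addition the circular cylinder. The question whether there are others is
a local one: can a piece of such a surface, however small, lie in the zero
set of a nonzero polynomial? The asymptotic lines of a pseudospherical
surface have constant torsion, and Darboux's problem of finding algebraic
curves of constant torsion has a large classical literature, see~\cite{Da}.
Such curves exist, so that there is no obstruction at this level.

The earlier results on surfaces require either low degree or regularity.
Perdomo~\cite{Pe} showed that there is no irreducible cubic with constant
$H\neq0$. Barbosa and do Carmo~\cite{BC} proved that spheres and cylinders
are the only examples whose real locus is nonsingular. This was extended
to globally subanalytic surfaces in~\cite{BBCF} and, with restrictions on
the singularities, by Sampaio~\cite{Sa}. These proofs use the global
theory of embedded surfaces. For $K<0$ no such approach is available,
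since by Hilbert's theorem singularities always occur. We know of no
earlier result that excludes even a pseudospherical surface parametrized
by rational functions. For minimal surfaces in $S^3$, L.~Heller and
S.~Heller~\cite{HH} recently used the monodromy of the associated family
of flat connections to prove that the Lawson surfaces $\xi_{k,l}$ of genus
greater than one are not algebraic. Their argument depends on the
reflection symmetries of these surfaces.

In this paper we make no assumption on degree, singularities or symmetry.
The main result, Theorem~\ref{main}, states that an algebraic surface of
constant curvature $K\neq0$ in $\C^3$ is either ruled by isotropic lines or
birational to an abelian surface. The only real surface of the first kind
is the sphere.

We give two applications. In Section~\ref{rational} we settle the question
for rational surfaces: there is no rationally parametrized pseudospherical
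surface, and spheres and cylinders are the only rationally parametrized
surfaces with constant $K\neq0$ or constant $H\neq0$. In
Section~\ref{bounded} we settle it for unbounded surfaces, where the
cylinder is the only example. We also show there that any further
algebraic surface of constant mean curvature $H\ne0$ would consist of
compact immersed tori.

The proof takes place on a smooth projective model of the complexified
surface. The Lax pair of the sine-Gordon equation defines on it a family
of flat meromorphic connections. The structure theorem of Loray, Pereira
and Touzet~\cite{LPT}, which extends work of Corlette and
Simpson~\cite{CS}, leaves two possibilities for this family. In both, a
local obstruction shows that the differentials of the asymptotic
coordinates have no poles. We then show that these coordinates are
unramified. Along asymptotic curves this uses the growth of pole orders by
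which Dorfmeister and Haak~\cite{DH} proved that the dressing action is
free on surfaces with umbilics.

We do not decide whether the abelian case occurs. Thus the general
question above is reduced to this one birational class, but it is not
answered completely.

\section{Algebraic surfaces of constant curvature}

We first recall the equations of pseudospherical surfaces, which hold
without change over $\C$; see~\cite{Bo,MS}. Scalar and cross product are
extended bilinearly to $\C^3$, and a motion is an element of
$\mathrm{SO}(3,\C)\ltimes\C^3$.

\sub\label{setup}
Let $M\subset\C^3$ be an irreducible algebraic surface with position
vector $f$. We assume that its induced metric is nondegenerate at a general
point and has constant curvature $K\neq0$. After a complex homothety,
$K=-1$.

In asymptotic coordinates $(x,y)$ the Codazzi equations say that
$\la f_x,f_x\ra$ depends only on $x$, and $\la f_y,f_y\ra$ only on $y$. If
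$\la f_x,f_x\ra\equiv0$, then $f_{xx}$ is tangent and orthogonal to $f_x$,
hence parallel to $f_x$. In this case $M$ is ruled by isotropic lines, and
we call it a \emph{Serret surface}. Spheres are Serret surfaces. On a real
Serret surface both isotropic directions are asymptotic, so it is totally
umbilic and hence a sphere.

Assume now that $M$ is not a Serret surface. Then we can choose $x,y$ such
that $f_x,f_y$ are unit vectors. After interchanging them if necessary,
$f_{xy}=f_x\times f_y$. Let $N$ be a unit normal and write
\[
e_1=f_x,\qquad e_2=N\times e_1,\qquad f_y=\cos u\,e_1+\sin u\,e_2,
\qquad w=e^{iu}.
\]
With $X=\partial_x$ and $Y=\partial_y$ the frame equations are
\begin{equation}\label{frame}
\begin{aligned}
Xe_1&=-u_xe_2, & Xe_2&=u_xe_1+N, & XN&=-e_2,\\
Ye_1&=\sin u\,N, & Ye_2&=-\cos u\,N, & YN&=-\sin u\,e_1+\cos u\,e_2 .
\end{aligned}
\end{equation}
Their integrability condition is $u_{xy}=\sin u$, that is,
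\begin{equation}\label{SG}
XY\log w=\tfrac12(w-w^{-1}).
\end{equation}
Since $\sin u\not\equiv0$, the function $w$ is not constant. We also note
\begin{equation}\label{Lel}
f_x=N\times N_x,\qquad f_y=-N\times N_y,\qquad N_{xy}=\cos u\,N.
\end{equation}

Each of $f_x,f_y,N$ is determined by $M$ up to sign. Therefore the field
$L$ generated by the components of $f,f_x,f_y,N$ is a finite Galois
extension of $\C(M)$, whose Galois group acts on these three vectors by
signs. It contains $w$, and $X,Y$ are commuting derivations of $L$. Let
$S$ be a smooth projective surface with function field $L$. Then
\[
\alpha=dx,\qquad\beta=dy
\]
are closed rational $1$-forms on $S$ with $\alpha\wedge\beta\neq0$.

\sub\label{lax}
For $p\in\C^3$ let $\hat p=-\frac i2\sum p_j\sigma_j$, where $\sigma_j$
are the Pauli matrices. This identifies the cross product with the
commutator. The equation $f_{xy}=f_x\times f_y$ says that
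\begin{equation}\label{nabla}
X\psi=(1-\lambda)\hat f_x\,\psi,\qquad
Y\psi=(\lambda^{-1}-1)\hat f_y\,\psi
\end{equation}
defines a flat meromorphic connection $\nabla^\lambda$ on $S$ for every
$\lambda\in\C^*$. It is trivial for $\lambda=1$. If $\psi$ is a solution
for $\lambda$, then $\hat N\psi$ is a solution for $-\lambda$. Indeed,
$N_x=f_x\times N$, $N_y=-f_y\times N$, and $\hat N$ anticommutes with
$\hat f_x$ and $\hat f_y$. In the moving frame $(f_y,N\times f_y,N)$, and
with $\mu=i\lambda$, the system becomes
\begin{equation}\label{moving}
X\psi=\mu U\psi,\quad
U=\frac12\begin{pmatrix}0&w\\w^{-1}&0\end{pmatrix},\qquad
Y\psi=\frac12\begin{pmatrix}w_y/w&\mu^{-1}\\ \mu^{-1}&-w_y/w\end{pmatrix}\psi .
\end{equation}
The monodromies of \eqref{nabla} and \eqref{moving} are conjugate up to
sign.

We will use the following result \cite[Theorem~E]{LPT}. A flat meromorphic
$\mathfrak{sl}_2$-connection on a projective manifold has at least one of
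these properties:
\begin{enumerate}
\item[(i)] Its pull-back by a generically finite morphism is projectively
birationally equivalent to a diagonal or strictly triangular connection on
the trivial bundle.
\item[(ii)] It is projectively birationally equivalent to the pull-back,
by a rational map, of a meromorphic connection on a curve.
\item[(iii)] Its monodromy is Zariski dense and factors projectively
through a tautological representation of a polydisk Shimura modular
orbifold.
\end{enumerate}
Here the equivalence is generated by rational gauge transformations and
tensor products with connections of rank one. Of the representations
in~(iii) we only need that they are defined over number fields.

We also need two elementary facts of WKB type.

\stmt{Lemma}{\em
(a) Consider the equation $\psi'=(sbP+Q)\psi$ on a circle, with piecewise
smooth coefficients. Let $P$ be continuous with eigenvalues $\pm1$, let
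$\operatorname{Re}b\geq\delta>0$, and let $Q$ be bounded uniformly in $s$.
Then for large $s>0$ the monodromy has no eigenvalue of modulus one.

(b) Let $F\supset\C$ be a field with a valuation $v$ trivial on $\C$, and
let $\partial$ be a $\C$-derivation with $v(\partial h)\geq v(h)$ for all
$h$. Let $v(a)<0$, and let $P\in\mathfrak{sl}_2(F)$ be integral, with a
reduction $\bar P$ which has distinct eigenvalues. Then
$\partial\psi=aP\psi$ has at most two invariant lines in $F^2$, and their
reductions are eigenlines of $\bar P$.}

\pf
(a) After a periodic gauge transformation, $P=\sigma_3$. For large $s$ the
function $|\psi_1|^2-|\psi_2|^2$ is then strictly increasing along every
nonzero solution.

(b) Span an invariant line by an integral vector $\psi$ with
$\bar\psi\neq0$. From $\det(\partial\psi-aP\psi,\psi)=0$ we get
$\det(\bar P\bar\psi,\bar\psi)=0$. Suppose that two distinct invariant
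lines have the same reduction. In a suitable affine coordinate they are
given by integral solutions $z_1\ne z_2$ of a Riccati equation
$\partial z=aq(z)$, where $\bar z_1=\bar z_2$ is a simple root of $\bar q$.
Then $v(\partial(z_1-z_2))=v(a)+v(z_1-z_2)$, a contradiction.
\QED

\sub\label{main}
We can now state our main result.

\stmt{Theorem}{\em
Let $M\subset\C^3$ be an irreducible algebraic surface of constant
curvature $K\neq0$ which is not a Serret surface. Then $L$ is the function
field of an abelian surface, on which $X$ and $Y$ are translation invariant
and the Galois group of $L/\C(M)$ acts by translations. In particular, $M$
is birational to an abelian surface.}

\medskip\noindent
The proof will be completed in Section~\ref{end}. We begin with surfaces
which have a continuous symmetry.

\stmt{Lemma}{\em
If a nonzero Killing field $Z$ of $\C^3$ is tangent to an irreducible
algebraic surface $M$ of curvature $-1$, then $M$ is a Serret surface.}

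\pf
Since $M$ is not flat, it is not invariant under a line of translations.
For the same reason $\rho^2=\la Z,Z\ra$ is not constant on $M$, because a
Killing field of constant length on a surface is parallel. Locally the
metric is $ds^2+\rho^2d\theta^2$ with $\rho_{ss}=\rho$. Hence
\begin{equation}\label{profile}
ds^2=\frac{d\rho^2}{\rho^2+C},\qquad C\in\C.
\end{equation}
Write $Z(p)=e\times p+b$, where $e\neq0$.

Case I: $\la e,e\ra\neq0$. The Zariski closure of a screw motion with
nonzero pitch contains the translations along its axis. So we may assume
that $Z$ is the rotation about the $z$-axis. Then $z$ is an algebraic
function of $\rho$, and by~\eqref{profile}
\[
dz=\frac{1-C-\rho^2}{\eta}\,d\rho,\qquad \eta^2=(\rho^2+C)(1-C-\rho^2).
\]
For $C=1$ we get a sphere. For $C=0$ the form has a nonzero residue, which
is impossible. Otherwise the curve is elliptic. By taking the trace and
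then the odd part of $z$, we obtain a primitive of the form $\eta q(\rho)$
with a polynomial $q\neq0$. It has poles of order at least two at
infinity. This is impossible, since $dz$ has only double poles there.

Case II: $\la e,e\ra=0$. Up to a factor, and in suitable affine
coordinates with metric $2\,dp\,dq+dr^2$, we have
$Z=p\partial_r-r\partial_q+k\partial_p$ with $k\in\{0,1\}$.

For $k=0$ the functions $\rho=p$ and $\sigma=q+r^2/(2p)$ are invariant,
and the metric of $\C^3$ is $2\,dp\,d\sigma+p^2d(r/p)^2$. Thus
$2\,d\sigma=dp/(p^2+C)$ on $M$. The function $\sigma(p)$ is algebraic only
for $C=0$, and then $M$ is a sphere.

For $k=1$ the functions $m=\rho^2=p^2-2r$ and $\sigma=q+pr-p^3/3$ are
invariant, and the metric of $\C^3$ is $m\,dp^2+2\,dp\,d\sigma+dm^2/4$.
Thus $ds^2=dm^2/4-d\sigma^2/m$, and \eqref{profile} gives
\[
2\,d\sigma=\frac{m^2+Cm-1}{\eta}\,dm,\qquad \eta^2=(m+C)(m^2+Cm-1).
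\]
If $C^2\neq-4$, the curve is elliptic. An odd primitive would have only a
triple pole at infinity, so it would be a constant multiple of $\eta$. But
$d\sigma$ vanishes at two of the branch points, and $d\eta$ does not. Hence
$C^2=-4$. With $\nu^2=m+C$ and a suitable sign of $\nu$ we get
$\sigma=\sigma_0+C\nu/2-\nu^3/3$. So $M$ contains the isotropic line
$(p,q,r)=(\nu,\sigma_0,C/2)$, and it is swept out by the images of this
line under the flow of $Z$.
\QED

\sub\label{tame}
From now on $M$ is as in Theorem~\ref{main}. Let $v$ be the valuation of
$L$ defined by an irreducible curve $E$ on some smooth model. We call $v$
\emph{tame} if
\[
v(Xh)\geq v(h),\qquad v(Yh)\geq v(h)\qquad\mbox{for all }h\in L .
\]
This means that $X$ and $Y$ are holomorphic and tangent to $E$ at a
general point of $E$. They then induce commuting derivations of degree zero
on the graded ring $\G=\kappa[t,t^{-1}]$ of $v$, where $\kappa=\C(E)$.

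Suppose that $L$ is finite over a subfield which is stable under $X$ and
$Y$. Then every tame valuation of this subfield extends to a tame valuation
of $L$. Indeed, at a general point of the curve the covering has the form
$(t,s)\mapsto(t^e,s)$, and vector fields tangent to $t=0$ lift.

\stmt{Lemma}{\em
Let $v$ be tame. Then the following holds:

(a) There is a homogeneous element $T\neq0$ of $\G$ with $XT=iT$ and
$YT=\pm iT$.

(b) The derivations $X$ and $Y$ of $\G$ are linearly dependent over the
quotient field of $\G$.}

\pf
The left hand side of \eqref{SG} has no pole along $E$. Hence $v(w)=0$.

We show first that $\bar w=w|_E$ is constant. Otherwise \eqref{SG} shows
that $X$ and $Y$ are both nonzero on $E$. Since they commute, $Y=cX$ on $E$
with $c\in\C^*$. Let $s_\infty$ be a general point of $E$, and let
$s_n\to s_\infty$ be general points of the surface. On a fixed bidisk the
functions $w_n(x,y)=w(\exp(xX+yY)s_n)$ converge to a nonconstant function
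$w_\infty$ of $x+cy$. Let $f_n$ and $f_\infty$ be the surfaces obtained
from them by integrating \eqref{frame} with fixed initial values. Each
$f_n$ is congruent to a piece of $M$. So it satisfies a polynomial equation
of degree $\deg M$, whose coefficient vector we take of norm one. Passing
to a subsequence, we see that $f_\infty$ is algebraic. It has curvature
$-1$ and nonisotropic asymptotic directions. The translations which
preserve $x+cy$ change it by motions. This contradicts Lemma~\ref{main}.

By \eqref{SG} we now have $\bar w=\pm1$. Our equations are invariant under
$(y,w)\mapsto(-y,-w)$, so we may assume $\bar w=1$. Then $j=v(\sin u)>0$
and $v(u_x)>0$. By \eqref{SG} the leading term $V\in\G$ of $\sin u$
satisfies
\begin{equation}\label{KG}
XYV=V.
\end{equation}
For $0\neq c\in\C^3$ consider the vector $\Phi_c\in L^3$ with components
\[
\varphi_0=\la e_1,c\ra,\qquad\varphi_\pm=\la e_2\mp iN,c\ra .
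\]
By \eqref{frame}, its leading term, a nonzero homogeneous vector in $\G^3$,
solves
\begin{equation}\label{red}
X\varphi_0=Y\varphi_0=0,\qquad X\varphi_\pm=\pm i\varphi_\pm,\qquad
Y\varphi_\pm=\mp i\varphi_\pm .
\end{equation}
If $c$ is isotropic, then $\varphi_0^2+\varphi_+\varphi_-=0$. So
$\varphi_+$ and $\varphi_-$ do not both vanish in the leading term. Taking
$T=\varphi_+$ or $T=\varphi_-^{-1}$ proves (a), with $YT=-iT$.

Suppose that (b) is false. Then only the constants in the quotient field of
$\G$ are annihilated by both $X$ and $Y$. So the solutions of \eqref{red}
are the $\C$-linear combinations of
\[
(1,0,0),\qquad(0,T,0),\qquad(0,0,T^{-1}).
\]
The leading terms of the $\Phi_c$ span a graded space of dimension three.
Hence each of these three vectors is the leading term of some $\Phi_c$.

Choose $c$ with leading term $(1,0,0)$ and put $h=\la f,c\ra$. Then $Xh$
and $Yh$ are regular along $E$ and equal to $1$ on $E$. If $v(h)<0$, the
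leading term of $h$ would be a nonconstant element annihilated by $X$ and
$Y$. So $h$ restricts to a function $\bar h\in\kappa$ with
$X\bar h=Y\bar h=1$. The derivation $W=X-Y$ annihilates $\bar h$, and
therefore all of $\kappa$. Since $WT=2iT$, the degree $r$ of $T$ is not
zero, and $W$ acts on the elements of degree $n$ in $\G$ as multiplication
by $2in/r$. It follows that
\begin{equation}\label{nolog}
v(Wq)\neq0\qquad\mbox{for all }q\in L,
\end{equation}
because $v(Wq)=v(q)$ if $v(q)\neq0$, and $v(Wq)>0$ if $v(q)=0$.

The derivation $X+Y$ annihilates $T$ and equals $2\,d/d\bar h$ on $\kappa$.
The element $g=VT^{-j/r}$ is an algebraic function of $\bar h$. Since
$4XY=(X+Y)^2-W^2$, Equation~\eqref{KG} becomes
\[
\frac{d^2g}{d\bar h^2}=\Bigl(1-\frac{j^2}{r^2}\Bigr)g .
\]
Comparing orders at a pole of $\bar h$ gives $j=|r|$.

Finally, choose $c$ such that the leading term of $\Phi_c$ is that one of
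$(0,T,0)$, $(0,0,T^{-1})$ which has degree $-j$. Then
\[
W\la f,c\ra=(1-\cos u)\varphi_0-\tfrac12\sin u\,(\varphi_++\varphi_-)
\]
has valuation zero. This contradicts \eqref{nolog}.
\QED

\sub\label{alt}
Next we apply the theorem quoted in Section~\ref{lax}. A \emph{polynomial
Killing field} (cf.~\cite{PS}) is a vector
$\xi=\sum_{j=0}^d\xi_j\lambda^j\in L[\lambda]^3$ such that
\begin{equation}\label{kill}
X\xi=(1-\lambda)f_x\times\xi,\qquad Y\xi=(\lambda^{-1}-1)f_y\times\xi,
\qquad \xi_d=f_x,\qquad \xi_0=cf_y,
\end{equation}
with $c\in\C^*$. The polynomial $R=\la\xi,\xi\ra$ then has constant
coefficients.

\stmt{Proposition}{\em
Either there is a polynomial Killing field, or each of $X$ and $Y$
annihilates a nonconstant element of $L$.}

\pf
Case (iii) of Section~\ref{lax} holds for $\nabla^\lambda$ for at most
countably many $\lambda$. Otherwise the trace of the monodromy along any
loop, which is holomorphic in $\lambda$, would take algebraic values on an
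uncountable set. It would then be constant, and equal to its value $2$ at
$\lambda=1$. This contradicts Zariski density.

Let $k_0\subset\C$ be a countable algebraically closed field over which
all our data are defined. Choose $\lambda_*\in\C$ transcendental over $k_0$
such that (i) or (ii) holds for $\nabla^{\lambda_*}$. Now regard $\lambda$
as an indeterminate. Let $F$ be an algebraic closure of $L(\lambda)$, and
let $k\subset F$ be the algebraic closure of $\C(\lambda)$. We extend $X,Y$
to $F$ by $X\lambda=Y\lambda=0$. There is an isomorphism of fields
$\C\to k$ over $k_0$ which maps $\lambda_*$ to $\lambda$. It transforms
the algebraic statements (i) and (ii) into the following alternative for
the system \eqref{nabla} over $F$:
\begin{enumerate}
\item[(I)] There is an invariant line in $F^2$.
\item[(II)] The system is projectively gauge equivalent to the pull-back of
a system over a function field $F_1\subset F$ of one variable over $k$.
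\end{enumerate}
Embed $F$ into the field of Puiseux series in $\lambda^{-1}$ over the
algebraic closure $\bar L$ of $L$. This gives a valuation $v_\infty$ on $F$
with residue field $\bar L$. The derivations $X$ and $Y$ act on the
coefficients, so they do not decrease $v_\infty$. In the same way we define
$v_0$ at $\lambda=0$.

Assume (II). Since $F/F_1$ has transcendence degree one, the extension of
residue fields has transcendence degree at most one. So there is
$\phi\in F_1$ with $v_\infty(\phi)=0$ and with nonconstant residue
$\bar\phi\in\bar L$. The derivation $\partial=(Y\phi)X-(X\phi)Y$
annihilates $F_1$. Hence the equation
\[
\partial\psi=(1-\lambda)\bigl((Y\phi)\hat f_x-\lambda^{-1}(X\phi)\hat f_y\bigr)\psi
\]
is projectively trivial and has infinitely many invariant lines. By
Lemma~\ref{lax}(b), $Y\bar\phi=0$. Then $Y$ annihilates the coefficients of
the minimal polynomial of $\bar\phi$ over $L$, and one of them is not
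constant. The same argument with $v_0$ applies to $X$.

Assume (I). By Lemma~\ref{lax}(b) there are at most two invariant lines.
Suppose that there is only one, $\ell(\lambda)$. By Galois invariance it is
defined over $L(\lambda)$, and $\hat N\ell(-\lambda)$ is invariant as well.
These two lines have different reductions at $\lambda=\infty$, since
$\hat N$ interchanges the eigenlines of $\hat f_x$. So there are exactly
two invariant lines.

The traceless endomorphisms which preserve both of them form a line defined
over $L(\lambda)$. Let it be spanned by $\hat\xi$, where
$\xi\in L[\lambda]^3$ has degree $d$ and coprime entries. Then
$R=\la\xi,\xi\ra\neq0$, and the two differential equations in \eqref{kill}
hold with additional terms $\theta_1\xi$ and $\theta_2\xi$ on the right.
Coprimality gives $\theta_1,\lambda\theta_2\in L[\lambda]$. From
$XR=2\theta_1R$ and $YR=2\theta_2R$ we see that the $\theta_j$ have no pole
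at $0$ or $\infty$, so they lie in $L$. The coefficient of $\lambda^{d+1}$
now gives $f_x\times\xi_d=0$, and we normalize $\xi_d=f_x$. Then $R$ is
monic, so $\theta_1=\theta_2=0$. The coefficient of $\lambda^{-1}$ gives
$\xi_0=cf_y$. Here $c\neq0$ by coprimality, and $c^2=R(0)$ is constant.
\QED

\sub\label{holo}
In both cases a pole of $\alpha$ or $\beta$ produces a tame valuation.

\stmt{Proposition}{\em The forms $\alpha$ and $\beta$ are holomorphic on $S$.}

\pf
Case I: The kernels of $Y$ and $X$ in $L$ are both larger than $\C$. Then
they are the function fields of smooth projective curves $C_1$ and $C_2$,
and $L$ is finite over $\C(C_1\times C_2)$. Since $X$ and $Y$ commute, $X$
is a rational vector field on $C_1$, and $Y$ is one on $C_2$. Their dual
forms are $\alpha$ and $\beta$. Suppose that $\alpha$ has a pole of order
$n$ at $p\in C_1$. Then $X$ vanishes to order $n$ at $p$, and
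$\{p\}\times C_2$ defines a tame valuation. For $n=1$ the derivations $X$
and $Y$ are independent on $\G$. For $n>1$ we have $X=0$ on $\G$. Both
contradict Lemma~\ref{tame}. The same holds for $\beta$.

Case II: There is a polynomial Killing field $\xi$, of degree $d$. We have
$d\neq0$, since $f_x$ and $f_y$ are independent. For $d=1$ we would get
$R=\lambda^2+2c\lambda\cos u+c^2$, so that $u$ would be constant. Let
$d=2$. Then \eqref{kill} gives $f_{xx}=\xi_1\times f_x$ and
$cf_{yy}=f_y\times\xi_1$, and $e=\xi(1)$ is constant. It follows that
$f_x-cf_y-e\times f$ is constant. So $f_x-cf_y$ is the restriction of a
Killing field of $\C^3$, contrary to Lemma~\ref{main}. Thus $d\geq3$.

We now use the classical linearization on a Jacobian, see~\cite{Mu}. For
an isotropic vector $n\in\C^3$ choose a unit vector $h\perp n$ with
$h\times n=in$. Put $A=\la\xi,h\ra$ and $B=\la\xi,n\ra=\sum B_j\lambda^j$.
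The Killing field constructed in Section~\ref{alt} has coprime entries.
Therefore, as $[n]$ runs through the isotropic conic, $B=0$ defines a
double cover of the $\lambda$-line. It is reduced, because its discriminant
is a nonzero multiple of $R$. So for general $n$ the polynomial $B$ has $d$
simple roots $\gamma_1,\dots,\gamma_d$, none of which is a root of
$\lambda R$. At each root $\gamma$ we have $A(\gamma)^2=R(\gamma)$. From
\eqref{kill} and the identity
$\la p\times\xi,n\ra=i(\la p,n\ra A-\la p,h\ra B)$ we obtain
\[
\frac{d\gamma}{A(\gamma)}
=\frac{i(\gamma-1)}{B'(\gamma)}\Bigl(B_d\,\alpha+\frac{B_0}{c\gamma}\,\beta\Bigr).
\]
The residue theorem gives
\begin{equation}\label{abel}
\sum_{m=1}^d\frac{\gamma_m^j\,d\gamma_m}{A(\gamma_m)}
=i\,\delta_{j,d-2}\,\alpha+\frac ic\,\delta_{j,0}\,\beta,
\qquad 0\leq j\leq d-2 .
\end{equation}
Let $J$ be the generalized Jacobian of the possibly singular curve
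$\eta^2=R(\lambda)$. It is a commutative algebraic group of dimension
$d-1$, and the Abel map pulls a basis of its invariant $1$-forms back to the
forms $\lambda^jd\lambda/\eta$, $0\le j\le d-2$ \cite[Chapter~V]{Se}. (If
$R=R_1^2$, take the generalized Jacobian of the $\lambda$-line with modulus
$R_1$, and use the Abel map with opposite signs on the two components.)

Summing the images of the points $(\gamma_m,A(\gamma_m))$ defines a rational
map $S\dashrightarrow J$. By \eqref{abel} and $d\geq3$, it sends $X$ and $Y$
to independent invariant vector fields. The closure of the image is a
surface which is stable under their flows. Its stabilizer in $J$ is
algebraic and has dimension at least two. So the closure is a coset of a
connected two-dimensional algebraic subgroup $G$. Thus $L$ is finite over
$\C(G)$, and $X,Y$ are invariant vector fields on $G$. If $G$ is an abelian
variety, we are done. Otherwise, by Chevalley's theorem, $G$ contains the
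multiplicative or the additive group, and it is birational to the product
of this subgroup and the quotient $G_0$.

Suppose that $G$ contains the multiplicative group. Then
$\C(G)=\C(G_0)(t)$ with $Xt/t,\,Yt/t\in\C(G_0)$. The valuation at $t=0$ is
tame, and $X,Y$ are independent on $\G$. This contradicts
Lemma~\ref{tame}(b).

In the remaining case $G_0$ is an elliptic curve or the additive group, and
$\C(G)=\C(G_0)(\tau)$ with $X\tau,Y\tau\in\C(G_0)$. The valuation at
$\tau=\infty$ is tame, and $X$ annihilates the leading term of $\tau$.
Multiplying a power of the element $T$ of Lemma~\ref{tame}(a) by a power of
this leading term, we find $g\in\kappa^*$ with $Xg/g\in\C^*$. Then $dg/g$ is
the pull-back of a nonzero invariant form on $G_0$. Such a form has no
residues, so $g$ is constant. This is a contradiction.
\QED

\sub\label{curves}
The coordinates $x,y$ are now holomorphic near every point of $S$. We
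examine their ramification.

\stmt{Lemma}{\em
Let $D\subset S$ be an irreducible curve on which $\alpha$ and $\beta$ do
not both restrict to zero. Then $\alpha\wedge\beta$ does not vanish along
$D$, and $\nabla^\lambda$ has trivial monodromy around $D$.}

\pf
Let $e$ be the ramification index of $(x,y)$ along $D$. The field $L$
separates the points of $S$. To prove $e=1$ it therefore suffices to show
that $f,f_x,f_y,N$ are single valued functions of $(x,y)$ near some point
of $D$.

Case I: $\alpha|_D=0$. (The case $\beta|_D=0$ is symmetric.) Outside a
finite subset of $D$ there are local coordinates $(t,y)$ with $x=t^e$, in
which $w$ is a power of $t$ times a unit. There $w_y/w$ is holomorphic, and
$X=e^{-1}t^{1-e}\partial_t$. By \eqref{SG}, $w$ and $w^{-1}$ have poles of
order at most $e-1$. Hence the connection \eqref{moving} is holomorphic at
these points.

On the normalization of $D$, the horizontal flow of the holomorphic form
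$\beta$ preserves a finite area. By Poincar\'e's recurrence theorem some
trajectory avoids the exceptional points and returns to a small flow box.
Closing it up in the box, we get a loop $\gamma$ in $D$ along which
$\operatorname{Re}\beta>0$. The function $t=x^{1/e}$ returns to itself along
$\gamma^e$. So $\gamma^e$ lifts to a closed loop in each nearby curve
$t=\mathrm{const}$.

Let $P(t,\mu)$ be the traceless part of the monodromy of \eqref{moving}
along this loop, with base point $(t,y_0)$. Only the second equation of
\eqref{moving} enters, so $P$ is holomorphic in $t$ and entire in
$\mu^{-1}$. By Lemma~\ref{lax}(a), $P\not\equiv0$. Write
$P=\sum_{n\geq n_0}P_n(t)\mu^{-n}$ with $P_{n_0}\not\equiv0$. Flatness gives
$XP=\mu[U,P]$, that is,
\begin{equation}\label{rec}
[U,P_{n_0}]=0,\qquad XP_n=[U,P_{n+1}] .
\end{equation}
This is the equation for the isotropy group of the dressing action studied
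in~\cite{DH}, and we adapt the argument given there. We have
$P_{n_0}=cU$. Since $\tr(U\,XP_{n_0})=0$ and $\tr U^2=\frac12$, the factor
$c$ is a nonzero constant. Consider the $\C$-algebra generated by the
entries of all $P_n$. It consists of holomorphic functions of $t$ and
contains $w^{\pm1}(t,y_0)$. By \eqref{rec} it is stable under $X$. Hence
$X^mw$ is holomorphic in $t$ for all $m$. But if $e$ does not divide $k$,
then $X^mt^k$ is a nonzero multiple of $t^{k-me}$. So $w(t,y_0)$ is a
power series in $x$ with nonzero constant term.

The base point $y_0$ can be moved along $\gamma$. Therefore $w^{\pm1}$ are
holomorphic functions of $(x,y)$. By \eqref{frame} the same is true for the
frame and for $f$. This proves both assertions.

Case II: $\alpha|_D\neq0$ and $\beta|_D\neq0$. Here we use the leading order
analysis of the Painlev\'e test~\cite{WTC}. At a general point of $D$ there
are coordinates $(x,t)$ with $\phi:=y-h(x)=t^e$ and $h'\neq0$. Then
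$XY=-h'\partial_\phi^2+\partial_x\partial_\phi$. Write $w=\phi^qw_1$ with a
unit $w_1$. If $q\neq0$, the left hand side of \eqref{SG} has the leading
term $qh'\phi^{-2}$. Hence $q\in\{0,\pm2\}$, and in all cases
\[
\cos u=-|q|h'\phi^{-2}+\mbox{terms of higher order}.
\]
Let $a$ be any function of this form. If $g\neq0$ is a Puiseux series in
$\phi$ with $XYg=ag$, then its leading exponent $s$ satisfies $s(s-1)=|q|$.
So $s$ is an integer.

Let $\iota$ be the substitution $t\mapsto\exp(2\pi i/e)\,t$. The function
$g=\iota\log w_1-\log w_1$ contains only nonintegral powers of $\phi$, and
these are positive. By \eqref{SG},
\[
XYg=2\cosh(\log w+g/2)\sinh(g/2),
\]
which is an equation of the above type. Hence $g=0$ and $\iota w=w$. In the
same way the last equation of \eqref{Lel} gives $\iota N=N$. By \eqref{Lel},
$f_x$ and $f_y$ are then invariant as well. So $\iota f-f$ is constant, and
hence zero. Thus $e=1$.

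For $q=0$ the connection is holomorphic at a general point of $D$. Let
$q=-2$, and put $r=w_y/(2w)$. The second equation of \eqref{moving} is
equivalent to
\[
Y^2\psi_2=\bigl(r^2-r_y+\tfrac14\mu^{-2}\bigr)\psi_2,\qquad
\psi_1=2\mu(Y\psi_2+r\psi_2).
\]
By \eqref{SG}, $X(r^2-r_y)=-r/w$, and this is holomorphic. Since $X$ is
transverse to $D$, the function $r^2-r_y$ is holomorphic too. So all
solutions are single valued around $D$. For $q=2$ we interchange $w$ with
$w^{-1}$ and $\psi_1$ with $\psi_2$. Thus the monodromy of $\nabla^\lambda$
around $D$ is $\pm I$. By continuity in $\lambda$ it equals its value $I$ at
$\lambda=1$.
\QED

\sub\label{end}
We are now ready for the

\pf[ of Theorem~\ref{main}]
By Proposition~\ref{holo}, $\alpha\wedge\beta$ is a nonzero holomorphic
$2$-form. So we may take for $S$ the minimal model, and the zero divisor
$\Delta$ of $\alpha\wedge\beta$ then satisfies $\Delta^2\geq0$. The real
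$(1,1)$-class $\omega=i(\alpha\wedge\bar\alpha+\beta\wedge\bar\beta)$ has
$\omega^2>0$. Lemma~\ref{curves} gives $\Delta\cdot\omega=0$. By the Hodge
index theorem $\Delta$ is numerically trivial. Being effective, it is zero.
So $X$ and $Y$ are commuting holomorphic vector fields which are everywhere
independent. Hence $S=\C^2/\Lambda$ is an abelian surface with linear
coordinates $x,y$.

The Galois group $\Gamma$ of $L/\C(M)$ acts on $S$ by affine maps. It
preserves $f_x\alpha$ and $f_y\beta$. Therefore $\nabla^\lambda$ descends
to a Zariski open subset $M^\circ=S^\circ/\Gamma$ of $M$, where $\Gamma$
acts freely on $S^\circ$. Let $\chi_\lambda$ be its monodromy
representation. By Lemma~\ref{curves}, the restriction of $\chi_\lambda$ to
$\pi_1(S^\circ)$ factors through $\Lambda$.

Let $0\neq\ell\in\Lambda$. A general straight loop in the class $\ell$ lies
in $S^\circ$, and $\alpha(\ell)\neq0$ or $\beta(\ell)\neq0$. We apply
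Lemma~\ref{lax}(a) to this loop, letting $\lambda$ tend to $\infty$ or to
$0$ along a suitable ray. This gives
\begin{equation}\label{nontriv}
(\tr\chi_\lambda(\ell))^2\not\equiv4\qquad\mbox{for every }0\neq\ell\in\Lambda.
\end{equation}
Now let $\gamma\in\Gamma$ be the image of $g\in\pi_1(M^\circ)$. The matrix
$\chi_\lambda(g)\chi_\lambda(\ell)\chi_\lambda(g)^{-1}=\chi_\lambda(\gamma_*\ell)$
commutes with $\chi_\lambda(\ell)$. So for general $\lambda$ the matrix
$\chi_\lambda(g)$ permutes the two eigenlines of $\chi_\lambda(\ell)$. Its
trace is $2$ at $\lambda=1$, and hence nonzero for general $\lambda$.
Therefore it preserves each eigenline. It follows that
$\chi_\lambda(\gamma_*\ell-\ell)=I$ for all $\lambda$, and \eqref{nontriv}
gives $\gamma_*\ell=\ell$. Thus $\gamma$ is a translation.
\QED

\section{Applications}

We now return to real surfaces. Let $\Sigma\subset\R^3$ be a connected real
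analytic surface, not necessarily complete, whose curvatures satisfy
\[
aK+2bH+c=0,\qquad a,b,c\in\R,\quad c\neq0,\quad b^2\neq ac. \tag{W}
\]
This includes constant $K\neq0$ and constant $H\neq0$. The excluded
relations are those of minimal and flat surfaces, their parallel surfaces,
and tubes, among which there are many algebraic surfaces. We call $\Sigma$
\emph{algebraic} if a nonzero polynomial vanishes on it. Its Zariski
closure $M\subset\C^3$ is then an irreducible surface.

\sub\label{rational}
Theorem~\ref{main} carries over to these surfaces.

\stmt{Theorem}{\em
Let $\Sigma$ be algebraic and satisfy {\rm(W)}. Then $\Sigma$ is part of a
sphere or of a circular cylinder, or $M$ is birational to an abelian
surface.}

\stmt{Corollary}{\em
No surface of constant negative curvature in $\R^3$ can be parametrized by
rational functions, even locally. The only such surfaces of constant
positive curvature are parts of spheres. The only such surfaces of constant
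mean curvature $H\neq0$ are parts of spheres and of circular cylinders.}

\pf[ of Theorem and Corollary~\ref{rational}]
If $K\equiv0$, then $H$ is a nonzero constant, and $\Sigma$ is part of a
cylinder. Otherwise consider the parallel surface at distance
$\varepsilon=-b/c$. Since
\[
1-2\varepsilon H+\varepsilon^2K=K(b^2-ac)/c^2,
\]
it is immersed where $K\neq0$, and it has constant curvature
$K'=c^2/(b^2-ac)$. It is algebraic; let $M'$ be its Zariski closure. If $M'$
is a Serret surface, it is a sphere, and so is $M$. Otherwise let $L$ be the
field of Section~\ref{setup} for $M'$.

We claim that $\C(M')\subset\C(M)\subset L$. The second inclusion holds
since $L$ contains the components of $N$. For $b=0$ we have $M=M'$. Let
$b\neq0$. Both $K$ and $HN$ are rational on $M$, and by (W) so is $H$.
Moreover $H\not\equiv0$, since a minimal surface cannot have constant
$K\neq0$. So $N$ is rational on $M$, which proves the claim. By
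Theorem~\ref{main}, $M$ is birational to the quotient of an abelian surface
by a finite group of translations.

A rationally parametrized surface is algebraic, and its Zariski closure is
dominated by the projective plane. This is impossible for an abelian
surface, which carries nonzero holomorphic $1$-forms.
\QED

\sub\label{bounded}
Finally we describe the real points in the remaining case. Let $M_\R$ be
the closure in $\R^3$ of the set of real nonsingular points of $M$.

\stmt{Theorem}{\em
Let $\Sigma$ be algebraic and satisfy {\rm(W)}, and suppose that it is not
part of a sphere or of a circular cylinder. Then $M_\R$ is compact. If $H$
is constant, then $M_\R$ is a finite union of compact immersed tori of
constant mean curvature.}

\pf
Complex conjugation acts on the abelian surface birational to $M$. Its
fixed set $T$ is a finite union of real $2$-tori. Outside finitely many
curves and points, $T$ is identified with a dense subset of $M_\R$. Let $f$
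be the position vector of $M'$, rescaled to curvature $-1$. It suffices to
show that $f$ and $N$ extend continuously to $T$. This is a local question,
so we can use the notation of Section~\ref{setup}. The meromorphic map $N$
is real and of length one at general points of $T$, and hence bounded. So it
has only finitely many singular points on $T$. By \eqref{Lel} the same holds
for $f$.

If $K'<0$, then $x$ and $y$ are real coordinates on $T$, and
$f_x,f_y,N_x,N_y$ are real unit vectors. So $f$ and $N$ are locally
Lipschitz, and they extend.

If $K'>0$, conjugation interchanges the asymptotic directions. Since
$\la N_x,N_x\ra=\la N_y,N_y\ra=1$, we have $\bar X=\pm Y$. So $x$ is a
complex coordinate on $T$, and by \eqref{Lel}, $N$ is a harmonic map to
$S^2$. Up to constant factors its energy density is $|\cos u|$, and its area
density is $|\sin u|$. The area is finite, because $N$ is algebraic and
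generically finite. As $|\cos u|\leq1+|\sin u|$, the energy is finite too.
A harmonic map of finite energy from a punctured disk to $S^2$ extends
smoothly \cite[Theorem~3.6]{SU}. Hence $N$ is smooth on $T$, and by
\eqref{Lel} so is $f$.

If $H$ is constant, then $K'>0$, and up to the rescaling $M$ is parametrized
by $f\pm iN$. The metric of this map is $4w^{\mp1}dx\,dy$. Since $\cos u$ is
bounded on $T$, so are $w$ and $w^{-1}$. Therefore the map is an immersion.
\QED

\stmt{Remark}
By Alexandrov's theorem none of these tori is embedded. So
Theorem~\ref{bounded} contains the theorem of Barbosa and do
Carmo~\cite{BC}. Tori of constant mean curvature exist~\cite{PS}, and so do
pseudospherical tori with singularities~\cite{MS}. They satisfy closing
conditions on a lattice of rank two. By Theorem~\ref{main} an algebraic
example would have to extend meromorphically to $\C^2$ and close on a lattice
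of rank four. We do not know such an example, and our arguments do not
exclude one.

\end{document}
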